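\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gtil}{\tilde{G}}
\newcommand{\btil}{\tilde{B}}
\newcommand{\wtil}{\tilde{W}}
\newcommand{\stil}{\tilde{S}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newenvironment{proof}{\noindent{\it Proof: }}{\hfill$\Box$\par\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Rotations and the topology of Birkhoff varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a simply-connected, almost simple complex algebraic group, and
let $\cF=\gtil/P_I$ be a flag variety of the affine group
$\gtil=G(\bc[z,z^{-1}])$. The Iwahori subgroup $\btil$ and its opposite
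$\btil^-$ each decompose $\cF$ into orbits:
$$\cF=\coprod_\lambda e_\lambda=\coprod_\lambda S_\lambda .$$
The $\btil$-orbits $e_\lambda$, or Schubert cells, have finite dimension.
The $\btil^-$-orbits $S_\lambda$, or Birkhoff strata, have finite
codimension, and their closures $Z_\lambda$ are the Birkhoff varieties.
The purpose of this paper is to give a short proof of the following theorem
of Gutzwiller and Mitchell (\cite{gm}, Theorem 1.1).

\begin{theorem}\label{main}
Every nonempty finite union $Z$ of Birkhoff varieties is a deformation
retract of $\cF$. Consequently restriction from $\cF$ to $Z$ is an
isomorphism in ordinary and in equivariant cohomology, for all
coefficients.
\end{theorem}

The proof in \cite{gm}, which is the only earlier one we know of, removes
the strata one at a time. It develops a theory of $\bc^\times$-flows on
ind-varieties in order to construct tubular neighborhoods, shows by means
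of weighted cones that punctured strata are contractible, and combines the
two using excision and the theorems of van Kampen and Whitehead.

Our proof has a single ingredient instead. Fix a root homomorphism
$\varphi:SL_2\to G$, and for $n\geq1$ consider the path in $\gtil$ given by
$$\rho_n(t)=\varphi\mat{\cos t}{-z^n\sin t}{z^{-n}\sin t}{\cos t},
\qquad 0\leq t\leq\pi/2 .$$

\begin{lemma}\label{rotate}
Let $Z$ be as in Theorem~\ref{main}, and let $K\subset\cF$ be compact. If
$n$ is sufficiently large, then for every $x\in K$:

a) $\rho_n(t)x$ lies in the Birkhoff stratum of $x$ when $0\leq t<\pi/2$;

b) $\rho_n(\pi/2)x$ lies in $Z$.
\end{lemma}

The lemma is proved by factoring a $2\times2$ matrix and comparing orders
of poles. It shows that any disc in $\cF$ with boundary in $Z$ can be
rotated into $Z$, the boundary staying in $Z$ throughout. The deformation
retraction is then built one simplex at a time.

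Several of the ideas involved are old. Rotating a compact set into unused
coordinates is the familiar way to prove that the homotopy groups of
$S^\infty$ vanish. Part (a) uses the fact that a high root subgroup fixes a
given Schubert variety pointwise; for general Kac-Moody groups this is
property (FPRS) of Caprace and R\'emy (\cite{cr}, \S 2.1). The pole count
in (b) is of the kind classically used to prove uniqueness of the exponents
in a Birkhoff factorization. The extension over simplices is the standard
compression argument (\cite{hatcher}, Lemma 4.6). What appears to be new is
Lemma~\ref{rotate} itself, and its use to prove Theorem~\ref{main}. No
result of \cite{gm} is assumed.

\bigskip

\noindent{\it Organization of the paper:} \S 2 fixes notation and states
the standard facts that we use. Lemma~\ref{rotate} is proved in \S 3. In
\S 4 we deduce Theorem~\ref{main}, in the stronger relative form of
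\cite{gm}, Theorem 6.1. The appendix supplies proofs of two known
finiteness properties.

\section{Preliminaries}

Varieties carry the complex topology, and ind-varieties the resulting
direct limit topology. Deformation retractions are required to fix the
subspace pointwise at all times. Cohomology is singular, and equivariant
cohomology is that of the Borel construction.

\subsection{Notation}

We mostly follow the notation of \cite{gm}. For the facts on affine groups
and flag varieties recalled here, see \cite{kumar}, Chapters V--VII and
XIII.

\bigskip

\noindent{\it Affine groups.} Let $B,B^-$ be opposite Borel subgroups of
$G$, meeting in the maximal torus $T$, and put
$$\btil=\{f\in G(\bc[z]):f(0)\in B^-\},\qquad
\btil^-=\{f\in G(\bc[z^{-1}]):f(\infty)\in B\}.$$
Fix a closed embedding $G\subset SL_N$, so that elements of $\gtil$ are
matrices of Laurent polynomials. The homomorphism $\varphi:SL_2\to G$ is
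the one attached to any root of $T$. It is nontrivial and sends diagonal
matrices into $T$. Being algebraic, it can be applied to matrices over any
commutative $\bc$-algebra.

\bigskip

\noindent{\it Weyl group and parabolic subgroups.} Let $\wtil$ be the
affine Weyl group, $\stil$ its set of Coxeter generators, $\ell$ the length
and $\leq$ the Bruhat order. Choose a representative $\dot w\in\gtil$ of
each $w\in\wtil$. Every proper subset $J\subset\stil$ generates a finite
subgroup $\wtil_J$. We fix a proper subset $I\subset\stil$ (if $I=\stil$,
then $\cF$ is a point). The associated parabolic subgroup is
$P_I=\bigcup_{w\in\wtil_I}\btil\dot w\btil$, and $\wtil^I$ is the set of
shortest representatives of the cosets in $\wtil/\wtil_I$.

\bigskip

\noindent{\it The flag variety.} As $\lambda$ runs over $\wtil^I$, the
cells $e_\lambda=\btil\dot\lambda P_I/P_I$ partition $\cF$, and so do the
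strata $S_\lambda=\btil^-\dot\lambda P_I/P_I$. The ind-variety structure of
$\cF$ is given by the projective varieties
$\cF_m=\bigcup_{\ell(\lambda)\leq m}e_\lambda$. The action
$\gtil\times\cF\to\cF$ is a morphism of ind-varieties; in particular
$(x,t)\mapsto\rho_n(t)x$ is continuous on each $\cF_m\times[0,\pi/2]$.
Every compact subset of $\cF$ lies in some $\cF_m$
(Proposition~\ref{finite}a).

\bigskip

\noindent{\it Birkhoff varieties.} The Birkhoff variety
$Z_\lambda=\bigcup_{\mu\geq\lambda}S_\mu$ meets each $\cF_m$ in a Zariski
closed set. Note that $Z_1=\cF$. Each $Z_\lambda$ contains all but finitely
many strata (Proposition~\ref{finite}b).

\bigskip

\noindent{\it Triangulations.} If $A\subset Y$ are Zariski closed subsets
of a complex projective space, then $Y$ has a finite triangulation in which
$A$ is a subcomplex \cite{hironaka}.

\subsection{Pole order}

For a matrix or vector $M$ over $\bc[z,z^{-1}]$, let $\nu(M)$ be the least
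integer $c\geq0$ such that $z^cM$ has entries in $\bc[z]$. Then
$$\nu(MM')\leq\nu(M)+\nu(M'),$$
and $\nu$ vanishes on $\btil$. Hence $\nu$ is bounded on any finite union
of double cosets $\btil\dot w\btil$, and in particular on $P_I$.

\section{Rotating a compact set}

In this section we prove Lemma~\ref{rotate}. A useful model is the
hyperplane $x_0=0$ in $\bp^\infty$. A compact set lies in some $\bp^m$, and
for $n>m$ the rotation of the $(x_0,x_n)$-plane moves its points along the
paths
$$[x_0\cos t:x_1:\dots:x_m:0:\dots:0:x_0\sin t:0:\dots].$$
These paths neither enter nor leave the hyperplane before time $\pi/2$, and
all of them end in it.

\bigskip

\noindent{\it Proof of Lemma~\ref{rotate}:} Only finitely many Schubert
cells meet $K$, and only finitely many strata lie outside $Z$. So by \S 2.2
there is an integer $c\geq0$ with the following two properties:

\medskip

(i) every point of $K$ has the form $gP_I$ with $\nu(g)\leq c$ and
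$\nu(g^{-1})\leq c$;

(ii) $\nu(\dot\sigma p)\leq c$ whenever $S_\sigma\not\subset Z$ and
$p\in P_I$.

\medskip

\noindent Take any $n>2c$, and write $x=gP_I$ as in (i).

\medskip

a) For $0\leq t<\pi/2$ we have $\rho_n(t)=bu$, where
$$b=\varphi\mat{\cos t}{0}{z^{-n}\sin t}{\sec t},\qquad
u=\varphi\mat{1}{-z^n\tan t}{0}{1}.$$
Here $b\in\btil^-$, since $b$ is polynomial in $z^{-1}$ and
$b(\infty)\in T$. The entries of $u-1$ lie in $z^n\bc[z]$, so those of
$g^{-1}ug-1=g^{-1}(u-1)g$ lie in $z^{n-2c}\bc[z]\subset z\bc[z]$. Thus
$g^{-1}ug\in\btil\subset P_I$, which says that $ux=x$. Therefore
$\rho_n(t)x=bx\in\btil^-x$.

\medskip

b) Put $r=\rho_n(\pi/2)$. If $rx\notin Z$, then $rg=\beta\dot\sigma p$ with
$\beta\in\btil^-$, $p\in P_I$ and $S_\sigma\not\subset Z$. Hence
\begin{equation}\label{bound}
\nu(\beta^{-1}r)=\nu(\dot\sigma p\,g^{-1})\leq2c<n .
\end{equation}
On the other hand, $\varphi$ makes $\bc^N$ a nontrivial representation of
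$SL_2$, so there is a nonzero weight vector $v\in\bc^N$ of some weight
$k\geq1$. Since
$$r=\varphi\mat{0}{-1}{1}{0}\,\varphi\mat{z^{-n}}{0}{0}{z^n},$$
we have $rv=z^{-kn}v'$ with $0\neq v'\in\bc^N$. The vector $\beta^{-1}v'$
is nonzero and has entries in $\bc[z^{-1}]$. Therefore
$\beta^{-1}rv=z^{-kn}\beta^{-1}v'$ has a pole of order at least
$kn\geq n$ at $z=0$, contradicting (\ref{bound}). \hfill$\Box$

\section{The deformation retraction}

\subsection{The main theorem}

The first assertion of Theorem~\ref{main} is the case $Z'=\cF$ of the next
result.

\begin{theorem}\label{relative}
If $Z\subset Z'$ are nonempty finite unions of Birkhoff varieties, then
$Z'$ deformation retracts onto $Z$.
\end{theorem}

\begin{proof}
Put $Y_m=Z'\cap\cF_m$ and $Y_{-1}=\emptyset$. By induction on $m$ we
construct compatible continuous maps $H:Y_m\times[0,1]\to Z'$ such that
$$H(x,0)=x,\qquad H(x,1)\in Z,\qquad H(x,s)=x\ \mbox{ if }x\in Z.$$
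This suffices: $Z'$ is closed in $\cF$ and $[0,1]$ is compact, so
$Z'\times[0,1]$ is the direct limit of the spaces $Y_m\times[0,1]$.

Suppose $H$ is defined over $Y_{m-1}$. Extend it over
$A=Y_{m-1}\cup(Z\cap Y_m)$ by keeping the points of $Z$ fixed, and
triangulate $Y_m$ with $A$ as a subcomplex. We extend $H$ over the finitely
many remaining simplices in order of increasing dimension.

Let $\Delta$ be the next simplex. Its interior misses $Z$, so the values of
$H$ are prescribed exactly on the disc
$$D=(\Delta\times\{0\})\cup(\partial\Delta\times[0,1]),\qquad
\partial D=\partial\Delta\times\{1\}.$$
They form a map $f:(D,\partial D)\to(Z',Z)$. We must extend $f$ to a map
$\Delta\times[0,1]\to Z'$ sending $\Delta\times\{1\}$ into $Z$. Choose $n$
by applying Lemma~\ref{rotate} to $K=f(D)$, and define
$$F:D\times[0,\pi/2]\to\cF,\qquad F(y,t)=\rho_n(t)f(y).$$
Then $F(y,0)=f(y)$. Since $Z$ and $Z'$ are unions of strata, the lemma
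shows that $F$ takes values in $Z'$, and that it carries the disc
$$E=(\partial D\times[0,\pi/2])\cup(D\times\{\pi/2\})$$
into $Z$.

Finally, there is a homeomorphism
$h:\Delta\times[0,1]\to D\times[0,\pi/2]$ with $h(y)=(y,0)$ for $y\in D$
and $h(\Delta\times\{1\})=E$. Indeed, a homeomorphism between the
boundaries of two discs extends to the discs by coning. Apply this first to
$\Delta\times\{1\}$ and $E$, and then to the two cylinders. The composite
$F\circ h$ is the required extension.
\end{proof}

\noindent{\it Remark:} The triangulations for different $m$ need not be
related, so no CW-structure on the pair $(Z',Z)$ is required.

\subsection{Ordinary and equivariant cohomology}

The following corollary completes the proof of Theorem~\ref{main}. It
applies to the trivial group, to the extended torus $\bc^\times\times T$
(the first factor acting by loop rotation), and to every closed subgroup of
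that torus.

\begin{corollary}
Let $Z$ be as in Theorem~\ref{main}, and let $\Gamma$ be a Lie group acting
continuously on $\cF$ and preserving $Z$. Then
$H^*_\Gamma(\cF;R)\to H^*_\Gamma(Z;R)$ is an isomorphism for every
coefficient group $R$.
\end{corollary}

\begin{proof}
The inclusion $E\Gamma\times_\Gamma Z\to E\Gamma\times_\Gamma\cF$ is a map
of fiber bundles over $B\Gamma$, and on fibers it is a homotopy equivalence
by Theorem~\ref{relative}. The long exact homotopy sequences show that it
is a weak equivalence. A weak equivalence induces isomorphisms on singular
cohomology with all coefficients (\cite{hatcher}, Proposition 4.21).
\end{proof}

\section{Appendix: Two finiteness properties}

Part (a) below is a general property of direct limits, and part (b) is
recorded in \cite{gm}, \S 2.1. We include the proofs for completeness.

\begin{proposition}\label{finite}
a) Every compact set $K\subset\cF$ lies in some $\cF_m$.

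b) Every Birkhoff variety $Z_\lambda$ contains all but finitely many
strata.
\end{proposition}

\begin{proof}
a) Otherwise choose $x_m\in K-\cF_m$ for each $m$. These points form an
infinite set. Each of its subsets has finite intersection with every
$\cF_m$, and so is closed. But a compact space has no infinite closed
discrete subset.

b) Let $L$ be an integer exceeding the lengths of all elements of the
finite groups $\wtil_J$, $J\subsetneq\stil$. Any $L$ consecutive letters of
a reduced word again form a reduced word, and so include every element of
$\stil$. If $\ell(\mu)\geq L\,\ell(\lambda)$, a reduced word for $\mu$
contains $\ell(\lambda)$ disjoint blocks of $L$ consecutive letters. By
selecting one letter from each block we can spell a reduced word for
$\lambda$. The subword description of the Bruhat order (\cite{bb},
Theorem 2.2.2) gives $\mu\geq\lambda$. Thus $S_\mu\subset Z_\lambda$ except
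possibly for the finitely many $\mu$ of length less than
$L\,\ell(\lambda)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bb} A. Bj\"orner and F. Brenti, {\it Combinatorics of Coxeter
Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{cr} P.-E. Caprace and B. R\'emy, Simplicity and superrigidity of
twin building lattices, {\it Invent. Math.} 176 (2009);
arXiv:math/0607664.

\bibitem{gm} L. Gutzwiller and S. A. Mitchell, The topology of Birkhoff
varieties, {\it Transform. Groups} 14 (2009); arXiv:0809.1091.

\bibitem{hatcher} A. Hatcher, {\it Algebraic Topology}, Cambridge
University Press, 2002.

\bibitem{hironaka} H. Hironaka, Triangulations of algebraic sets, in {\it
Algebraic Geometry (Arcata, 1974)}, Proc. Sympos. Pure Math. 29, Amer.
Math. Soc., 1975, 165--185.

\bibitem{kumar} S. Kumar, {\it Kac-Moody Groups, their Flag Varieties and
Representation Theory}, Progress in Mathematics 204, Birkh\"auser, 2002.

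\end{thebibliography}

\end{document}
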